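\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Volumetric Locking in Finite Elasticity]{Volumetric Locking of Finite Elements of Every Order in Finite Elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 65N30, 74B20, 74S05; Secondary 14R15}

\begin{abstract}
High order displacement elements avoid volumetric locking in linear elasticity. We prove that they do not avoid it at finite strain. On any polygonal mesh of a clamped planar body, a continuous piecewise polynomial deformation that preserves area is \emph{piecewise affine, whatever its degree}. On Cartesian and Freudenthal meshes, in two or three dimensions, it is the identity. As a result, the $p$-version fails to converge uniformly in $\lambda/\mu$ on every straight-sided mesh in two and three dimensions. On the structured meshes, the computed displacement tends to zero as $\lambda/\mu\to\infty$ for every load, mesh size $h$ and degree $p$. Moderate values of $\lambda/\mu$ are also affected: for a smooth model problem the energy error has exact order $(\lambda/\mu)^{1/2}h^p$ when $1\le\lambda/\mu\le h^{-2}$.
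\end{abstract}

\maketitle

\section{Introduction}

We study the displacement finite element method for a nearly incompressible hyperelastic body $\Omega\subset\R^d$, $d\in\{2,3\}$, which is clamped on its boundary. The deformation minimizes
\begin{equation}\label{eq:energy}
E_\lambda(z):=\int_\Omega\big\{W(\nabla z)+\lambda\,U(\det\nabla z)-f\cdot z\big\}\,dx,
\qquad z=\id\ \text{ on }\partial\Omega,
\end{equation}
where $f$ is a dead load and the function $U\ge0$ vanishes only at $1$. The method minimizes the same energy over continuous piecewise polynomials of degree $p$. For materials such as rubber, $\lambda$ exceeds the shear modulus $\mu$ by several orders of magnitude, and one would like the method to converge uniformly in $\lambda/\mu$. A method that does not is said to \emph{lock} \cite{BS92}.

In linear elasticity, raising the degree cures locking. On planar meshes satisfying mild conditions, neither the $h$-version with $p\ge4$ nor the $p$-version locks \cite{AP22,BS92,SV85,Vog83}. On Freudenthal meshes in three dimensions, the underlying inf-sup condition holds for $p\ge6$ \cite{Zhang11}, and it has recently been established for $p\in\{4,5\}$ \cite{DMYZ26,LL26}. In all these cases the finite element space contains many divergence free functions. Ainsworth and Parker \cite{AP23} use a local decomposition of these functions to build planar preconditioners that are uniform in $h$, $p$ and $\lambda/\mu$. Nearly incompressible materials, however, are commonly used at large strain. Computations in that regime have been taken as evidence that high order elements remain free of locking \cite{HHDY08}. We are not aware of a proof or a disproof.

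A simple calculation shows where the difficulty lies. If $d=2$ and $v$ is a divergence free field of degree $p$, then
\[
\det\nabla(\id+\epsilon v)=1+\epsilon^2\det\nabla v .
\]
The defect has degree up to $2p-2$. A correction $\epsilon^2w$ from the same space contributes only $\epsilon^2\dive w$ at this order, and $\dive w$ has degree $p-1$. This count does not decide the matter. Area preserving polynomial maps exist in every degree, and they approximate every smooth area preserving diffeomorphism of the plane on compact sets \cite{Turaev03}. One might therefore expect at least the $p$-version to converge.

The present work shows that it does not. In the plane, \emph{raising the degree produces no new incompressible deformation on any mesh}: every such deformation is already piecewise affine. In three dimensions, we find a constraint that holds on every mesh and for every degree. On Cartesian and Freudenthal meshes, the only incompressible finite element deformation is the identity. We also show that the factor $(\lambda/\mu)^{1/2}$ in the elementary error bound, which high order removes in the linear theory, cannot be removed at finite strain.

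The proofs treat the pieces of a deformation as polynomial maps of the whole space with unit Jacobian. Such maps are the subject of the Jacobian problem \cite{vdE00}, and we borrow from that field the standard device of passing to a face of the Newton polytope. The planar case of Lemma~\ref{lem:shear} is known: it is the main step in Gwo\'zdziewicz's theorem on maps that are injective on one line \cite{Gw93}. Our comparisons of degrees are in the spirit of the Jung--van der Kulk theorem \cite{vdE00}. None of these results is assumed, and no case of the Jacobian conjecture is needed.

The main results are stated in Section~\ref{sec:main} and applied to three examples in Section~\ref{sec:examples}. Sections~\ref{sec:hyperplane}--\ref{sec:edge} develop the algebraic tools, and Section~\ref{sec:proofs} completes the proofs. The estimate for finite $\lambda$ is proved in Appendix~\ref{app:finite}.

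\section{Problem Setup}

Let $\Omega$ be a bounded, connected Lipschitz polygon or polyhedron. A \emph{mesh} $\T$ is a face-to-face partition of $\bar\Omega$ into finitely many convex polygons or polyhedra. No shape regularity is assumed except in Theorem~\ref{thm:finite}. Define
\begin{align*}
\mathcal Y(\T)&:=\{z\in C(\bar\Omega)^d:\ z|_K\text{ is a polynomial }\forall K\in\T,\ \ z=\id\text{ on }\partial\Omega\},\\
\M(\T)&:=\{z\in\mathcal Y(\T):\ \det\nabla z=1\text{ a.e. in }\Omega\}.
\end{align*}
The degree is unrestricted in these definitions. A \emph{finite element space} is any finite dimensional affine space $X$ with $\id\in X\subset\mathcal Y(\T)$. This covers Lagrange elements on simplices, tensor product elements and splines on boxes, and spaces of variable degree.

We call $\T$ a \emph{grid mesh} if $\bar\Omega$ is a union of cells of a tensor product grid and $\T$ consists either of these cells or of their Freudenthal simplices. In coordinates that scale a cell to $[0,1]^d$, these simplices are
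\[
K_{i_1\dots i_d}:=\{1\ge x_{i_1}\ge\dots\ge x_{i_d}\ge0\},
\]
one for each permutation of $(1,\dots,d)$. For $d=2$ this is the familiar triangulation with all diagonals in the same direction.

In \eqref{eq:energy} we take $\lambda\ge1$ and $f\in L^\infty(\Omega)^d$. The functions $W$ and $U$ are lower semicontinuous with values in $[0,\infty]$, and
\begin{equation}\label{eq:hyp}
W(I)<\infty,\qquad U(J)=0\iff J=1,\qquad W(F)+U(\det F)\ge c|F|^q-C
\end{equation}
for some $c>0$ and $q>1$. Then $E_\lambda$ has a minimizer over each finite element space, and $E_\lambda(\id)$ does not depend on $\lambda$. By a \emph{discrete solution} we mean any
\begin{equation}\label{eq:discrete}
z_\lambda\in X\quad\text{with}\quad E_\lambda(z_\lambda)\le E_\lambda(\id).
\end{equation}
This includes the minimizers, as well as the output of any descent method started from the undeformed state. We write $\|\cdot\|_\omega$ for the $L^2(\omega)$ norm and omit the subscript if $\omega=\Omega$.

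The \emph{model material} is the neo-Hookean law
\begin{equation}\label{eq:model}
W(F)=\tfrac{\mu}{2}|F|^2,\qquad U(J)=\tfrac12(J-1)^2 .
\end{equation}
Adding the null Lagrangian $-\mu\det F$ makes the reference state stress free and changes the energy of Lipschitz deformations only by a constant. Suppose that $y\in C^2(\bar\Omega)^d$ satisfies
\begin{equation}\label{eq:exact}
\det\nabla y=1\ \text{ in }\Omega,\qquad y=\id\ \text{ on }\partial\Omega,\qquad f=-\mu\Delta y .
\end{equation}
Integration by parts shows that every $z\in H^1(\Omega)^d$ with $z=\id$ on $\partial\Omega$ satisfies
\begin{equation}\label{eq:error identity}
2\{E_\lambda(z)-E_\lambda(y)\}=\mu\|\nabla(z-y)\|^2+\lambda\|\det\nabla z-1\|^2=:e_\lambda(z)^2 .
\end{equation}
Hence $y$ is the unique exact solution for every $\lambda$, and the discrete minimizers are the minimizers of the energy error $e_\lambda$ over $X$.

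\section{Incompressible Finite Element Deformations}\label{sec:main}

\subsection{Rigidity}
A mesh edge in three dimensions is called \emph{convex} if it lies on an edge of $\Omega$ whose interior dihedral angle is less than $\pi$. Every mesh has a convex edge, since a generic plane section of $\Omega$ has a convex corner. Our first result restricts the whole set $\M(\T)$.

\begin{theorem}\label{thm:rigidity}
Let $z\in\M(\T)$.
\begin{enumerate}
\item[(i)] If $d=2$, then $z$ is affine on every element.
\item[(ii)] If $d=3$ and $\gamma$ is a convex edge with unit tangent $e$, then $\partial_ez=e$ on every element containing $\gamma$.
\item[(iii)] If $d\in\{2,3\}$ and $\T$ is a grid mesh, then $z=\id$.
\end{enumerate}
\end{theorem}

\subsection{Locking}
For $y\in H^1(\Omega)^d$, let $\Pi_0\nabla y$ denote the elementwise mean of $\nabla y$ and set
\[
\delta(\T,y):=
\begin{cases}
\|\nabla y-I\| & \text{if $\T$ is a grid mesh},\\
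\|\nabla y-\Pi_0\nabla y\| & \text{for other meshes with $d=2$},\\
\|\partial_ey-e\|_K & \text{for other meshes with $d=3$}.
\end{cases}
\]
In the last line, $K$ is any element containing a convex edge with unit tangent $e$. The quantity $\delta(\T,y)$ does not involve the polynomial degree.

\begin{theorem}\label{thm:locking}
Assume \eqref{eq:hyp}. Let $X$ be any finite element space on $\T$, and let $z_\lambda$ satisfy \eqref{eq:discrete}. Then the family $(z_\lambda)$ is bounded, and all its limit points as $\lambda\to\infty$ belong to $\M(\T)$. In particular, $z_\lambda\to\id$ on a grid mesh. For every $y\in H^1(\Omega)^d$,
\begin{equation}\label{eq:locking}
\liminf_{\lambda\to\infty}\|\nabla(y-z_\lambda)\|\ge\delta(\T,y).
\end{equation}
If, in addition, $y$ is real analytic in $\Omega$, continuous on $\bar\Omega$, equal to $\id$ on $\partial\Omega$ and not identically equal to $\id$, then $\delta(\T,y)>0$ on every mesh.
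\end{theorem}

Taking $y$ to be the exact solution, or its limit as $\lambda\to\infty$, gives three consequences. The $p$-version does not converge uniformly in $\lambda$ on any fixed mesh. On grid meshes no choice of $h$ and $p$ reduces the limiting error at all. On general planar meshes the limiting error is at least the best approximation error of linear elements, whatever the degree.

\subsection{Finite values of $\lambda$}
Theorem~\ref{thm:locking} does not say how large $\lambda$ must be before accuracy is lost. The next result shows that the loss begins at once.

\begin{theorem}\label{thm:finite}
Let $d\in\{2,3\}$ and $p\ge2$, and let $X$ be the Lagrange space of degree $p$ on a shape regular, quasi-uniform simplicial mesh of size $h$. Consider the model material with $\mu=1$. Let $y\in C^{p+1}(\bar\Omega)^d$ satisfy \eqref{eq:exact}, and suppose that
\begin{equation}\label{eq:G}
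G_\alpha:=\cof\nabla y:\nabla\partial^\alpha y\not\equiv0\quad\text{for some }|\alpha|=p .
\end{equation}
Then there are positive constants $c,C,c_0,h_0$, independent of $h$ and $\lambda$, such that for $h\le h_0$ every discrete minimizer $z_\lambda$ satisfies
\begin{alignat}{2}
c\,\lambda^{1/2}h^p&\le e_\lambda(z_\lambda)\le C\lambda^{1/2}h^p&\qquad&\text{for }1\le\lambda\le h^{-2},\label{eq:finite energy}\\
c\,\lambda h^p&\le\|\lambda(\det\nabla z_\lambda-1)\|\le C\lambda h^p&&\text{for }1\le\lambda\le c_0h^{-2}.\label{eq:finite pressure}
\end{alignat}
\end{theorem}

The exact pressure is zero in this problem, so \eqref{eq:finite pressure} measures the error in the pressure. In planar linear elasticity with $p\ge4$ and the usual mesh conditions, both errors are $O(h^p)$ uniformly in $\lambda$.

\begin{remark}\label{rem:scope}
The method does converge for fixed $\lambda$. By \eqref{eq:error identity}, a discrete minimizer satisfies $e_\lambda(z_\lambda)\le C\lambda^{1/2}\|\nabla(z-y)\|_{L^\infty(\Omega)}$ for every $z\in X$ for which the last norm is at most $1$. When $y$ can be approximated exponentially fast, a degree of order $\log\lambda$ therefore suffices for a fixed accuracy. There is thus no conflict with computations such as those in \cite{HHDY08}.

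Our results assume that the energy is integrated exactly and that the elements are polynomial in the physical coordinates. Under-integration and mixed methods \cite{LT81} relax the constraint and are not covered. Curved element maps, which affect locking already in the linear theory \cite{Suri96}, are not covered either.
\end{remark}

\begin{remark}
We do not know whether Theorem~\ref{thm:rigidity}(i) holds on all tetrahedral meshes. By Theorem~\ref{thm:invertible} below, any exception must contain a polynomial piece with unit Jacobian and no polynomial inverse.
\end{remark}

\section{Three Examples}\label{sec:examples}

\subsection{Smooth solutions}
Let $\rho$ be a product of nonconstant affine functions, one vanishing on each facet of $\Omega$. Put $v:=(\partial_2\rho^2,-\partial_1\rho^2)$, with a zero third component if $d=3$. This polynomial field is nonzero, divergence free and zero on $\partial\Omega$. Its flow $y$ at a small positive time is analytic on $\bar\Omega$, preserves volume, fixes $\partial\Omega$ and differs from $\id$. With the load in \eqref{eq:exact}, it is the exact solution for the model material for all $\lambda$. By Theorem~\ref{thm:locking}, the $p$-version locks for this single analytic problem on every mesh of $\Omega$.

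For an example satisfying \eqref{eq:G}, suppose that $0\in\Omega$. Replace $\rho^2$ by $\chi x_1^2x_2$, where $\chi\in C_c^\infty(\Omega)$ equals $1$ near the origin. Near the origin, the flow at time $1$ is
\[
y_1=\phi(x_1),\qquad y_2=x_2/\phi'(x_1),\qquad \phi(s):=s/(1-s),
\]
with $y_3=x_3$ if $d=3$. For $\partial^\alpha=\partial_1^p$ we obtain
\[
G_\alpha=\phi^{(p+1)}/\phi'+\phi'\,(1/\phi')^{(p)} .
\]
At the origin this equals $8$ for $p=2$ and $(p+1)!$ for $p\ge3$. Theorem~\ref{thm:finite} therefore applies to this one solution for every $p\ge2$.

\subsection{General materials and loads}
Suppose that $W$ is $C^2$ near $I$ and that
\[
W(F)\ge W(I)+DW(I):(F-I)\qquad\text{for all }F.
\]
This holds if $W$ is convex or is minimized at $I$. Let $f$ be any load that is not a gradient. Then $\int_\Omega f\cdot v\,dx>0$ for some divergence free $v\in C_c^\infty(\Omega)^d$. The flow $\Phi_t$ of $v$ preserves volume and $\int_\Omega(\nabla\Phi_t-I)\,dx=0$, so
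\[
E_\lambda(\Phi_t)=E_\lambda(\id)-t\int_\Omega f\cdot v\,dx+O(t^2),
\]
where no term depends on $\lambda$. Hence there is $\eta>0$, independent of $\lambda$, such that every exact minimizer $y_\lambda\in W^{1,q}(\Omega)^d$ has $E_\lambda(y_\lambda)\le E_\lambda(\id)-\eta$. Since $\int_\Omega W(\nabla y_\lambda)\,dx\ge|\Omega|W(I)$, it follows that $\int_\Omega f\cdot(y_\lambda-\id)\,dx\ge\eta$. On a grid mesh $z_\lambda\to\id$, and therefore
\[
\liminf_{\lambda\to\infty}\|y_\lambda-z_\lambda\|_{L^1(\Omega)}\ge\eta/\|f\|_{L^\infty(\Omega)}
\]
for every mesh size and every degree. No regularity of $y_\lambda$ is needed.

\subsection{Partially clamped bodies}
Suppose that a planar body is clamped only on a side contained in $\{x_1=0\}$, as in Cook's membrane problem. The compactness argument for Theorem~\ref{thm:locking} is unchanged, so every limit point $z$ of the discrete solutions satisfies $\det\nabla z=1$. By Lemma~\ref{lem:shear} below,
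\[
z(x)=(x_1,\,x_2+k(x_1))
\]
on each element with a clamped edge, where $k$ is a polynomial. The horizontal displacement thus vanishes identically on these elements for every $p$. If the body is a rectangle meshed by rectangles, the lemma applies to each column of elements in turn, after composing with the inverse of the preceding shear. The horizontal displacement then vanishes throughout the body, so the discrete cantilever can shear but cannot bend.

\section{Polynomial Maps Fixing a Hyperplane}\label{sec:hyperplane}

A \emph{Keller map} is a polynomial map $F:\R^d\to\R^d$ with $\det\nabla F\equiv1$. We call it \emph{invertible} if it has a polynomial inverse. A \emph{shear along} $e\ne0$ is a map $x\mapsto x+k(x)e$, where $k$ is a polynomial with $\partial_ek=0$. It is an invertible Keller map, with inverse $x\mapsto x-k(x)e$. All these notions are invariant under affine changes of coordinates. A map \emph{fixes} a set if it is the identity on that set.

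For $z\in\M(\T)$, we write $z_K$ for the polynomial that agrees with $z$ on $K$, regarded as a Keller map of $\R^d$. If $K$ and $K'$ share a facet, then $z_K=z_{K'}$ on the entire hyperplane containing it. Likewise, $z_K$ fixes the hyperplane of any facet of $K$ that lies in $\partial\Omega$.

Any polynomial map can be written as
\begin{equation}\label{eq:exponents}
F_i(x)=x_i+\sum_{m\in M}c_{i,m}\,x_ix^m,\qquad 1\le i\le d,
\end{equation}
where $M\subset\mathbb Z^d$ is the finite set of those $m$ for which some $c_{i,m}$ is nonzero. We call these the \emph{exponents} of $F$. If $c_{i,m}\ne0$, then $m_i\ge-1$ and $m_j\ge0$ for $j\ne i$.

\begin{lemma}\label{lem:shear}
Let $F$ be a Keller map that fixes $\{x_1=0\}$. Then $m_1\ge1$ for every exponent $m$. If, moreover, $m_j\ge0$ for all exponents $m$ and all $j\ge3$, then $F$ is a shear along the second coordinate axis. In particular, a planar Keller map that fixes a line is a shear along that line.
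\end{lemma}

\begin{proof}
Each $F_i-x_i$ is divisible by $x_1$. Write $F_1=x_1a$. On $\{x_1=0\}$ we have $1=\det\nabla F=a$, so $F_1-x_1$ is divisible by $x_1^2$. This proves that $m_1\ge1$.

For the second assertion it suffices to show that $m_2=-1$ for every exponent, since only monomials of $F_2$ that are free of $x_2$ have such exponents. Suppose that some exponent has $m_2\ge0$. The polytope
\[
P:=\operatorname{conv}\{m/m_1:\ m\in M\}
\]
then has a vertex $\bar m$ with $\bar m_2\ge0$, and all coordinates of $\bar m$ are nonnegative. As $P$ lies in a hyperplane that misses the origin, there is $\omega\in\R^d$ with $\omega\cdot\bar m=0$ and $\omega\cdot m<0$ for $m\in P\setminus\{\bar m\}$.

Let $\Lambda_\rho:=\operatorname{diag}(\rho^{\omega_1},\dots,\rho^{\omega_d})$ for $\rho>0$. The Keller map $\Lambda_\rho^{-1}\circ F\circ\Lambda_\rho$ has coefficients $c_{i,m}\rho^{\omega\cdot m}$. As $\rho\to\infty$, it converges to a Keller map $G$ that retains only the exponents on the ray through $\bar m$. If $n$ is the primitive integer vector on this ray, then
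\[
G_i(x)=x_i\,r_i(\zeta),\qquad\zeta:=x^n,
\]
where the $r_i$ are univariate polynomials with $r_i(0)=1$, not all constant. Since $(x_j/x_i)\partial_jG_i=\delta_{ij}r_i+n_j\zeta r_i'$, the formula for the determinant of a rank one update gives
\[
1=\det\nabla G=\prod_ir_i+\sum_in_i\,\zeta r_i'\prod_{j\ne i}r_j .
\]
This is an identity between polynomials in $\zeta$. Let $N:=\sum_i\deg r_i\ge1$. The coefficient of $\zeta^N$ on the right is the product of the leading coefficients of the $r_i$, multiplied by $1+\sum_in_i\deg r_i$. It is nonzero because $n_i\ge0$ for all $i$, which is a contradiction.
\end{proof}

The second lemma compares the inverses of two pieces that meet along a facet.

\begin{lemma}\label{lem:inverse}
Let $F$ and $F'$ be invertible Keller maps with inverses $g$ and $g'$. Suppose that $F=F'$ on the hyperplane $H=\{\ell=0\}$, where $\ell$ is a nonconstant affine function. Then there is a polynomial vector field $\tau$ such that
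\begin{equation}\label{eq:inverse}
\ell\circ g=\ell\circ g'=:u\qquad\text{and}\qquad g-g'=u\,\tau .
\end{equation}
\end{lemma}

\begin{proof}
The Keller map $\sigma:=g\circ F'$ and its inverse both fix $H$. Hence $\ell\circ\sigma=a\ell$ and $\ell\circ\sigma^{-1}=b\ell$ for some polynomials $a$ and $b$. Composing these identities gives $a\,(b\circ\sigma)=1$, so $a$ is constant. At points of $H$, the matrix $\nabla\sigma$ is the identity on tangent vectors, and so $a=\det\nabla\sigma=1$. Thus $\ell\circ\sigma=\ell$. Also $\sigma-\id=\ell\tau_0$ for a polynomial field $\tau_0$, because $\sigma$ fixes $H$. Composing both identities with $g'$ and using $\sigma\circ g'=g$ gives \eqref{eq:inverse}.
\end{proof}

\section{Rigidity of Piecewise Invertible Deformations}\label{sec:invertible}

The following result holds in every dimension. Its proof extracts a piecewise constant vector field from the leading terms of the inverse maps and applies the divergence theorem to it.

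\begin{theorem}\label{thm:invertible}
If $z\in\M(\T)$ and every $z_K$ is invertible, then $z$ is affine on every element.
\end{theorem}

\begin{proof}
Let $g_K$ be the inverse of $z_K$, and let $D:=\max_K\deg g_K$. If $D=1$ there is nothing to prove, so suppose that $D>1$.

\textbf{Step 1: A piecewise constant field.}
Let $g_K^{(D)}$ be the homogeneous part of $g_K$ of degree $D$. Choose an element $K_*$ and a point $\xi$ with $g_{K_*}^{(D)}(\xi)\ne0$, and set
\[
w_K:=g_K^{(D)}(\xi),\qquad w_*:=w_{K_*},\qquad g_*:=g_{K_*}.
\]
Let $\mathcal R$ be the set of elements $K$ for which $\psi_K:=g_*\circ z_K$ is affine. It contains $K_*$. For $K\in\mathcal R$, comparing terms of degree $D$ in $g_*=\psi_K\circ g_K$ gives
\begin{equation}\label{eq:push}
(\nabla\psi_K)\,w_K=w_* .
\end{equation}

\textbf{Step 2: Fluxes.}
Let $K\in\mathcal R$, and consider a facet of $K$ with outward unit normal $n$ for which $n\cdot w_K\ne0$. Let $\ell$ be the affine function with gradient $n$ that vanishes on this facet. Let $g':=g_{K'}$ if the facet is shared with an element $K'$, and $g':=\id$ if it lies in $\partial\Omega$. Lemma~\ref{lem:inverse} gives
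\[
\ell\circ g_K=\ell\circ g'=u,\qquad g_K-g'=u\,\tau .
\]
The part of $u$ of degree $D$ takes the value $n\cdot w_K\ne0$ at $\xi$, so $\deg u=D$. Since $g_K-g'$ has degree at most $D$, the field $\tau$ is constant. Thus $g_K=\alpha\circ g'$ for the affine map $\alpha(x):=x+\ell(x)\tau$, and
\[
g_*=\psi_K\circ\alpha\circ g' .
\]
As $g_*$ is not affine, $g'\ne\id$. The facet is therefore shared with an element $K'$, and the last identity shows that $K'\in\mathcal R$. Finally, $\ell\circ g_K=\ell\circ g_{K'}$ gives $n\cdot w_K=n\cdot w_{K'}$.

\textbf{Step 3: The divergence theorem.}
The function $\varphi:=w_*\cdot(g_*\circ z)$ is continuous on $\bar\Omega$. By \eqref{eq:push}, $w_K\cdot\nabla\varphi=|w_*|^2$ on each $K\in\mathcal R$. Hence
\[
|w_*|^2\sum_{K\in\mathcal R}|K|=\sum_{K\in\mathcal R}\int_{\partial K}\varphi\,w_K\cdot n\,dS .
\]
By Step 2, each facet with nonzero flux occurs twice on the right, with opposite signs. The right side is therefore zero, whereas the left side is positive.
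\end{proof}

\section{Rigidity Along an Edge}\label{sec:edge}

In three dimensions we have no direct way to show that the pieces are invertible. Around an edge, however, a scaling reduces the problem to the invertible case.

Write points of $\R^3$ as $(x,s)$ with $x\in\R^2$ and $s\in\R$. Let $\pi(x,s):=x$ and $L:=\{x=0\}$. Given nonzero vectors $t_0,\dots,t_n\in\R^2$ with $n\ge1$, put
\[
\ell_j(x,s):=\det(t_j,x),\qquad H_j:=\{\ell_j=0\}.
\]
A \emph{fan} is a sequence of Keller maps $F_0,\dots,F_{n+1}$ such that
\[
F_0=F_{n+1}=\id,\qquad F_j=F_{j+1}\ \text{ on }H_j\quad(0\le j\le n).
\]
Every $F_j$ fixes $L$, since $L$ lies in each $H_j$. Hence
\[
F_j(x,s)=\big(A_j(s)x+O(|x|^2),\ s+O(|x|)\big),
\]
where $A_j$ is a polynomial matrix with $\det A_j(s)=1$. Differentiating the matching conditions shows that
\[
v_j(s):=A_j(s)t_j=A_{j+1}(s)t_j,\qquad0\le j\le n .
\]
It follows that $v_0=t_0$, $v_n=t_n$ and
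\begin{equation}\label{eq:areas}
\det(v_{j-1}(s),v_j(s))=\det(t_{j-1},t_j),\qquad 1\le j\le n .
\end{equation}
We call the fan \emph{proper} if, for some $s_0$, no two of the vectors $v_0(s_0),\dots,v_n(s_0)$ are parallel.

\begin{lemma}\label{lem:fan}
In a proper fan the matrices $A_j$ are constant, and
\[
F_j(x,s)=(A_jx,\ s+k_j(x))
\]
for some polynomials $k_j$.
\end{lemma}

\begin{proof}
\textbf{Step 1: Invertible fans.}
We first show that if all the $F_j$ are invertible, then each $\pi\circ F_j$ is a linear function of $x$ alone. Let $g_j$ be the inverse of $F_j$. By Lemma~\ref{lem:inverse},
\[
u_j:=\ell_j\circ g_j=\ell_j\circ g_{j+1},\qquad g_{j+1}-g_j\ \text{ is divisible by }u_j\qquad(0\le j\le n).
\]
In particular, $u_0=\ell_0$ and $u_n=\ell_n$. Moreover,
\[
u_j(x,s)=\det(v_j(s),x)+O(|x|^2),
\]
so no $u_j$ is a constant multiple of another.

By \eqref{eq:areas}, $t_{j-1}$ and $t_j$ are independent. For $1\le j<n$ we may thus write $\ell_{j+1}=a_j\ell_j+b_j\ell_{j-1}$ with constants $a_j$ and $b_j$. Compose this with $g_{j+1}$. Since $\ell_{j-1}\circ g_{j+1}-u_{j-1}=\ell_{j-1}\circ g_{j+1}-\ell_{j-1}\circ g_j$ is divisible by $u_j$, we obtain
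\begin{equation}\label{eq:recurrence}
u_{j+1}-b_ju_{j-1}=c_ju_j
\end{equation}
for some polynomial $c_j$.

Suppose that $D:=\max_j\deg u_j>1$. There are indices $i$ and $k\ge i+2$ such that $u_i$ and $u_k$ have degree less than $D$, while $\deg u_j=D$ for $i<j<k$. For these $j$, comparing degrees in \eqref{eq:recurrence} shows that $c_j$ is constant. Hence $u_k$ is a linear combination of $u_i$ and $u_{i+1}$ with constant coefficients. As $\deg u_k<D=\deg u_{i+1}$, it is a multiple of $u_i$, which is impossible.

All the $u_j$ therefore have degree one. They vanish on $L$, so they are linear in $x$. For $1\le j\le n$, the components of $\pi\circ g_j$ are linear combinations of $u_{j-1}$ and $u_j$. Thus $\pi\circ g_j=B_jx$ for a constant matrix $B_j$, and composing with $F_j$ gives $\pi\circ F_j=B_j^{-1}x$.

\textbf{Step 2: The matrices $A_j$.}
Now consider a general proper fan. The maps $(x,s)\mapsto(A_j(s)x,s)$ are invertible Keller maps and form a proper fan. By Step 1, the $A_j$ are constant.

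\textbf{Step 3: Passing to a limit.}
Write $F_j=(A_jx+X_j,\ s+S_j)$. The monomials $x^\beta s^c$ of $X_j$ have $|\beta|\ge2$, and we assign them the \emph{slope} $c/(|\beta|-1)$. Those of $S_j$ have $|\beta|\ge1$, and we assign them the slope $(c-1)/|\beta|$. If no monomial has nonnegative slope, then $X_j=0$ and $S_j$ is independent of $s$, as claimed.

Suppose instead that the largest slope $\theta$, taken over all $j$, is nonnegative. Let $\Lambda_\rho(x,s):=(\rho^{-\theta}x,\rho s)$. In $\Lambda_\rho^{-1}\circ F_j\circ\Lambda_\rho$, the linear part $(A_jx,s)$ and the monomials of slope $\theta$ are unchanged. Every other monomial is multiplied by a negative power of $\rho$. These maps therefore converge as $\rho\to\infty$ to Keller maps $G_j$ that commute with every $\Lambda_\rho$. Since $\Lambda_\rho$ preserves each $H_j$, the $G_j$ form a fan. It has the same matrices $A_j$, so it is proper. By the choice of $\theta$,
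\begin{equation}\label{eq:nontrivial}
G_j\not\equiv(A_jx,s)\quad\text{for some }j .
\end{equation}

\textbf{Step 4: The limit fan is invertible.}
We show by induction that $G_j$ is invertible and has last component $s$. This is true for $G_0=\id$. If it is true for $G_j$, then $\sigma:=G_j^{-1}\circ G_{j+1}$ is a Keller map that fixes $H_j$ and commutes with $\Lambda_\rho$. Use as coordinates $\ell_j$, a second independent linear function of $x$, and $s$. Commutation with $\Lambda_\rho$ means that every exponent $m$ of $\sigma$ satisfies
\[
m_3=\theta(m_1+m_2).
\]
Here $m_1\ge1$ by Lemma~\ref{lem:shear}, and $m_2\ge-1$, so $m_3\ge0$. By the second part of Lemma~\ref{lem:shear}, $\sigma$ is a shear along the second coordinate axis. It is invertible and preserves $s$, which completes the induction.

Step 1 now applies to the $G_j$ and gives $G_j=(A_jx,s)$ for all $j$. This contradicts \eqref{eq:nontrivial}.
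\end{proof}

\begin{corollary}\label{cor:short fan}
If $n\le2$ and the planes $H_0,\dots,H_n$ are distinct, then every map in the fan is a shear along $L$.
\end{corollary}

\begin{proof}
We have $v_0=t_0$ and $v_n=t_n$. If $n=2$, then \eqref{eq:areas} shows that $v_1-t_1$ is parallel to both $t_0$ and $t_2$, so $v_1=t_1$. In either case the fan is proper. For $1\le j\le n$, the matrix $A_j$ fixes $t_{j-1}$ and $t_j$, so $A_j=I$. Now apply Lemma~\ref{lem:fan}.
\end{proof}

\section{Proof of Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
\textbf{Part (i).}
If $K$ has an edge on $\partial\Omega$, then $z_K$ is a shear by Lemma~\ref{lem:shear}, and hence invertible. Suppose that $z_K$ is invertible and that $K'$ shares an edge with $K$. Then $z_K^{-1}\circ z_{K'}$ is a Keller map fixing a line. It is a shear, so $z_{K'}$ is invertible too. Every element is joined to the boundary by a chain of elements sharing edges. Thus all the pieces are invertible, and Theorem~\ref{thm:invertible} applies.

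\textbf{Part (ii).}
Since $z$ is Lipschitz and equals $\id$ on $\partial\Omega$, the degree formula gives
\[
\int_\Omega\phi(z)\det\nabla z\,dx=\int_\Omega\phi\,dx
\]
for every continuous $\phi$. Taking $\phi$ to be the distance to $\bar\Omega$ shows that $z(\bar\Omega)\subset\bar\Omega$.

Choose Cartesian coordinates in which $\gamma\subset L$, and let $(0,s_0)$ be the midpoint of $\gamma$. Near this point, $\bar\Omega$ coincides with $\mathcal C\times\R$, where $\mathcal C$ is a closed sector of angle less than $\pi$. The elements $K_1,\dots,K_n$ containing $\gamma$ divide $\mathcal C$ along rays with directions $t_0,\dots,t_n$, in counterclockwise order. The maps $\id,z_{K_1},\dots,z_{K_n},\id$ form a fan.

For small $r>0$, the point $z(rt_j,s_0)$ lies in $\bar\Omega$ and has first two components $rv_j(s_0)+O(r^2)$. Hence $v_j(s_0)\in\mathcal C$. By \eqref{eq:areas}, $\det(v_{j-1}(s_0),v_j(s_0))>0$, so the polar angles of these vectors increase strictly within $\mathcal C$. No two of them are parallel, and the fan is proper.Lemma~\ref{lem:fan} gives $\partial_sz=(0,0,1)$ on each $K_j$.

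\textbf{Part (iii).}
Order the cells of the grid by the sum of their indices. Each of the $d$ lower facets of a cell either lies in $\partial\Omega$ or belongs to an earlier cell. By induction and scaling, it suffices to prove that $z=\id$ on $[0,1]^d$ whenever $z=\id$ on the facets $\{x_i=0\}$. We use the fact that a shear along $e$ is the identity if it fixes a hyperplane that is not parallel to $e$. Let $e_i$ denote the coordinate vectors.

Suppose first that the cell is a single element. The piece on it fixes $\{x_i=0\}$ for each $i<d$. It is therefore a shear along $e_d$, by Lemma~\ref{lem:shear} if $d=2$ and by Corollary~\ref{cor:short fan} with $n=1$ if $d=3$. It also fixes $\{x_d=0\}$, so it is the identity.

Now suppose that the cell is divided into Freudenthal simplices. We claim that the piece on $K_{i_1\dots i_d}$ is a shear along $e_{i_1}$. If $d=2$, then $K_{ij}$ has an edge in $\{x_j=0\}$, and Lemma~\ref{lem:shear} applies. If $d=3$, then $K_{ijk}$ has a facet in $\{x_k=0\}$ and $K_{ikj}$ has a facet in $\{x_j=0\}$, and the two share a facet in $\{x_j=x_k\}$. These three distinct planes contain the $x_i$-axis, so Corollary~\ref{cor:short fan} applies with $n=2$.

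Finally, the simplices whose indices differ by exchanging the first two entries $i$ and $j$ share a facet in $\{x_i=x_j\}$. On this hyperplane the common displacement is parallel to both $e_i$ and $e_j$, so it vanishes. The hyperplane is not parallel to $e_i$ or $e_j$, and hence both shears are the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:locking}]
In this proof the constants may depend on $X$ but not on $\lambda$. From \eqref{eq:hyp}, \eqref{eq:discrete} and Poincar\'e's inequality,
\[
c\|\nabla z_\lambda\|_{L^q(\Omega)}^q+(\lambda-1)\int_\Omega U(\det\nabla z_\lambda)\,dx
\le C\big(1+\|\nabla z_\lambda\|_{L^q(\Omega)}\big).
\]
As $q>1$, the family $(z_\lambda)$ is bounded in the finite dimensional space $X$, and
\[
\int_\Omega U(\det\nabla z_\lambda)\,dx\to0\qquad\text{as }\lambda\to\infty .
\]
If $z$ is a limit point, the gradients converge uniformly along a sequence. Fatou's lemma and lower semicontinuity then give $U(\det\nabla z)=0$ almost everywhere, so $z\in\M(\T)$. By Theorem~\ref{thm:rigidity}, every $z\in\M(\T)$ satisfies $\|\nabla(y-z)\|\ge\delta(\T,y)$. This proves \eqref{eq:locking}.

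Suppose that $y$ is analytic in $\Omega$, continuous on $\bar\Omega$ and equal to $\id$ on $\partial\Omega$, and that $\delta(\T,y)=0$. On a grid mesh, or if $d=2$, the map $y$ is affine on some element. It is then affine on $\Omega$, and the boundary condition gives $y=\id$. In the remaining case $\partial_e(y-\id)=0$ on an element, and hence on $\Omega$. Following lines parallel to $e$ up to the boundary again gives $y=\id$.
\end{proof}

\appendix

\section{The Error for Finite $\lambda$}\label{app:finite}

Throughout this appendix the hypotheses of Theorem~\ref{thm:finite} hold. The constants may depend on $p$, $y$, $\Omega$ and the regularity of the mesh, but not on $h$ or $\lambda$.

\begin{lemma}\label{lem:lower}
There are $c_1,h_0>0$ such that, for $h\le h_0$ and every $z\in X$,
\begin{equation}\label{eq:lower}
h^2\|\nabla(z-y)\|^2+\|\det\nabla z-1\|^2\ge c_1h^{2p}.
\end{equation}
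\end{lemma}

\begin{proof}
By \eqref{eq:G}, there are a multi-index $\alpha$ with $|\alpha|=p$, a ball $B\subset\Omega$ and a number $\kappa>0$ such that $|G_\alpha|\ge\kappa$ on $B$. By the product rule, there is a polynomial $Q$ such that every $u\in C^{p+1}$ satisfies
\begin{equation}\label{eq:leibniz}
\partial^\alpha\det\nabla u=\cof\nabla u:\nabla\partial^\alpha u+Q(J^pu),
\qquad J^pu:=(\partial^\beta u)_{1\le|\beta|\le p}.
\end{equation}
Taking $u=y$ gives $Q(J^py)=-G_\alpha$. Taking $u=z_K$, which has degree at most $p$, gives $\partial^\alpha\det\nabla z_K=Q(J^pz_K)$.

Let $h\le1$, let $K\subset B$ be an element, and let $x_0\in K$. Suppose that
\begin{equation}\label{eq:good}
\|\nabla(z-y)\|_K\le\epsilon h^{p-1}|K|^{1/2},
\end{equation}
where $\epsilon\in(0,1]$ is chosen below. The Taylor polynomial $P$ of $y$ of degree $p$ at $x_0$ satisfies $\|\nabla(y-P)\|_K\le Ch^p|K|^{1/2}$. Inverse estimates applied to $\nabla(z_K-P)$ then give
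\[
|\partial^\beta(z_K-y)(x_0)|\le C(\epsilon+h)h^{p-|\beta|}\le C(\epsilon+h),\qquad1\le|\beta|\le p .
\]
As $Q$ is Lipschitz on bounded sets,
\[
|\partial^\alpha\det\nabla z_K(x_0)+G_\alpha(x_0)|\le C(\epsilon+h).
\]
Fix $\epsilon$ and $h_0$ so small that the right side is at most $\kappa/2$ for $h\le h_0$. Then $|\partial^\alpha\det\nabla z_K(x_0)|\ge\kappa/2$. An inverse estimate for the polynomial $\det\nabla z_K-1$, whose degree is at most $d(p-1)$, now gives
\[
\|\det\nabla z-1\|_K\ge c\,h^p|K|^{1/2}.
\]
Thus, whether or not \eqref{eq:good} holds,
\[
h^2\|\nabla(z-y)\|_K^2+\|\det\nabla z-1\|_K^2\ge c\,h^{2p}|K| .
\]
After reducing $h_0$, the elements contained in $B$ cover at least half of $B$. Summing over them gives \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
The Lagrange interpolant $z$ of $y$ belongs to $X$ and satisfies $\|\nabla(z-y)\|_{L^\infty(\Omega)}\le Ch^p$. Hence $\|\det\nabla z-1\|\le Ch^p$. By \eqref{eq:error identity},
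\[
e_\lambda(z_\lambda)\le e_\lambda(z)\le C\lambda^{1/2}h^p ,
\]
which gives the upper bounds in \eqref{eq:finite energy} and \eqref{eq:finite pressure}.

If $\lambda h^2\le1$, then $e_\lambda(z_\lambda)^2$ is at least $\lambda$ times the left side of \eqref{eq:lower} with $z=z_\lambda$. This gives the lower bound in \eqref{eq:finite energy}.

Finally, if $\lambda h^2\le c_0$ with $c_0$ small enough, then
\[
h^2\|\nabla(z_\lambda-y)\|^2\le C\lambda h^{2p+2}\le\tfrac12c_1h^{2p}.
\]
By \eqref{eq:lower}, $\|\det\nabla z_\lambda-1\|^2\ge\frac12c_1h^{2p}$, which gives the lower bound in \eqref{eq:finite pressure}.
\end{proof}

\end{document}
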